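\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{Isospectral hyperbolic homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

A {\it homology sphere} is a closed oriented $3$-manifold with the integral homology of $S^3$. It has a unique spin structure, so a Riemannian metric on it determines the Hodge Laplacians, the odd signature operator and the Dirac operator. We call two Riemannian homology spheres {\it isospectral} if each of these operators has the same spectrum on both.

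The first closed hyperbolic $3$-manifolds which are not determined by their Laplace spectrum were found by Vign\'eras \cite{vi}. Reid \cite{re} obtained others by the method of Sunada \cite{su}, and McReynolds \cite{mc} produced arbitrarily large families. Sunada's method also yields {\it rational} homology spheres, because Cooper and Long \cite{cl} proved that every finite group acts freely on a hyperbolic one. Bartel and Page \cite{bp1,bp2} showed that the torsion homology of the two members of a Sunada pair can differ. These constructions do not make the torsion vanish. To our knowledge it has remained open whether a hyperbolic {\it integral} homology sphere is determined by its spectrum, even by that of the Laplacian on functions. We answer this in the negative.

\begin{theorem} \label{thm01}
For every integer $r$ there exist $r$ isospectral hyperbolic homology spheres, no two of which are homeomorphic.
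\end{theorem}

The examples are quotients $H \backslash \widetilde M$ of a manifold $\widetilde M$ with a free action of a product $\Gamma$ of groups $\GL_n(\bF_2)$. Each factor of $H$ is the stabilizer of a vector or of a hyperplane. The approach of Cooper and Long has no integral analogue here, since $\Gamma$ contains $(\bZ/2)^2$ and hence cannot act freely on a homology sphere. We work instead over the quotient $\Lambda$ of $\bZ\Gamma$ which acts faithfully on $\bZ[\Gamma/H]$. Its augmentation ideal turns out to be projective, and its class in $K_0(\Lambda)$ is the sum of a class and its dual. This lets us build a single $4$-manifold all of whose relevant covers have unimodular intersection form. Their boundaries are homology spheres.

We also determine which finite type invariants of a homology sphere can be read off from the spectra. By Atiyah, Patodi and Singer \cite{aps} the Rokhlin invariant $\mu \in \bZ/2$ is one of them. Its integral lift, the Casson invariant $\lambda$, is the obvious next candidate, all the more so as the spectrum of a hyperbolic manifold does carry Floer-theoretic information (see \cite{ll}). Recall that $Y_k$-equivalent homology spheres have the same finite type invariants of degree less than $k$, in the sense of Goussarov and Habiro.

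\begin{theorem} \label{thm02}
Let $N_1, \ldots, N_r$ be homology spheres and let $k \geq 2$. The following are equivalent.
\begin{enumerate}
\item $\mu(N_1) = \cdots = \mu(N_r)$.
\item There are isospectral hyperbolic homology spheres $M_1, \ldots, M_r$ such that $M_i$ is $Y_k$-equivalent to $N_i$ for every $i$.
\end{enumerate}
\end{theorem}

Thus the only finite type invariants determined by the spectra are the functions of $\mu$. In particular, the Casson invariants of isospectral hyperbolic homology spheres can be any integers of equal parity (Corollaries \ref{corfti} and \ref{corcasson}).

All manifolds are smooth and oriented. For a finitely generated abelian group $U$ and a prime $p$ we put $U_p = U \otimes \bZ_p$.

\section{\bf Review of known results}

\subsection{} \label{subsunada}

Let $M$ be a closed connected Riemannian $3$-manifold and $\rho: \pi_1(M) \ra \Gamma$ a surjection onto a finite group. Let $\widetilde M$ be the associated regular cover. For a subgroup $H$ of $\Gamma$ we write
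\[
M_H = H \backslash \widetilde M .
\]
Consider a self-adjoint elliptic operator on $M$. An eigenspace $E$ of its lift to $\widetilde M$ is a representation of $\Gamma$, and the corresponding eigenspace on $M_H$ is $E^H$. Its dimension depends only on $E$ and on the $\Gamma$-module $\bQ[\Gamma/H]$. This is Sunada's argument \cite{su}. As $M$ is spin, it applies to the Dirac operator as well. So if $\bQ[\Gamma/H] \cong \bQ[\Gamma/H']$ and $M_H$, $M_{H'}$ are homology spheres, then they are isospectral.

\subsection{} \label{subrokhlin}

Let $M$ be a Riemannian homology sphere bounding a compact spin manifold $W$. By definition $\mu(M) = \frac18 \operatorname{sign}(W)$ modulo $2$. The index of the Dirac operator of $W$ with the boundary condition of \cite{aps} is even, because this problem is quaternionic. Eliminating the Pontryagin integral between this index and the signature gives, with the conventions of \cite{aps},
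\[
\mu(M) \equiv - \tfrac18\, \eta_{\rm sign} - \tfrac12 \left( \eta_{\rm Dirac} + h \right) \pmod 2,
\]
where $h$ is the dimension of the space of harmonic spinors on $M$. Hence isospectral homology spheres have the same Rokhlin invariant.

The invariants $\mu$ and $\lambda$ are additive under connected sum, and $\lambda \equiv \mu \pmod 2$. Reversing the orientation changes the sign of $\lambda$, and the Poincar\'e sphere has $\lambda = \pm 1$ (see \cite{sa}).

\subsection{} \label{subclasper}

We use the surgery calculus of Goussarov \cite{go} and Habiro \cite{ha}. A {\it graph clasper} $C$ in a $3$-manifold $M$ is an embedded surface composed of nodes, edges and leaves. Its {\it degree} is the number of nodes. It determines, by a local rule, a framed link in a neighbourhood of $C$, and we denote by $M^C$ the result of surgery on this link. The relation of {\it $Y_k$-equivalence} is generated by surgeries on connected graph claspers of degree $k$. It becomes finer as $k$ grows and it preserves integral homology.

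We only perform surgery on claspers without leaves, that is, on thickened trivalent graphs. The link then consists of Borromean rings at the nodes, clasped together along the edges. Its components are null-homotopic, and its preimage in a finite cover of $M$ is the link of the preimage of $C$.

The following facts are due to Goussarov and Habiro \cite[Section 8]{ha}. See also \cite{ggp,mm1,mm2} and the survey \cite{hm}, where homology spheres appear as homology cylinders over a disc.

\begin{itemize}
\item[(Y1)] Two homology spheres are $Y_2$-equivalent if and only if they have the same Rokhlin invariant. If they are $Y_3$-equivalent, they have the same Casson invariant.

\item[(Y2)] The $Y_{k+1}$-equivalence classes $[M]$ of homology spheres form an abelian group under connected sum. Let $\cG_k$ be the subgroup of the classes which are $Y_k$-equivalent to $S^3$. A connected trivalent graph $D$ with $k$ vertices determines an element $[D] \in \cG_k$, up to sign, with the following property. For every clasper $C$ thickening a copy of $D$ in a homology sphere $M$,
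\[
[M^C] - [M] = \pm [D].
\]
Adding a half twist to one edge of $C$ reverses the sign.

\item[(Y3)] For $k \geq 2$ the elements $[D]$ generate $\cG_k$.

\item[(Y4)] Cutting a closed $3$-manifold along a Heegaard surface and regluing by an element of the $k$-th term of the lower central series of the Torelli group does not change its $Y_k$-equivalence class.
\end{itemize}

\section{\bf The incidence correspondence} \label{secinc}

Let $n \geq 7$ be an odd integer and put
\[
V = \bF_2^n, \qquad G = \GL(V), \qquad \nu = 2^n - 1.
\]
Let $L$ and $L'$ be the free abelian groups on the non-zero vectors and on the hyperplanes of $V$ respectively. The group $G$ is doubly transitive on both sets. In both cases the stabilizer is a semidirect product $\bF_2^{n-1} \rtimes \GL_{n-1}(\bF_2)$, which is a perfect group. Denote by $A \subset L$ and $A' \subset L'$ the submodules of elements with coefficient sum zero, and by $\sigma \in L$ the sum of the basis elements.

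Incidence defines $G$-homomorphisms
\[
S: L' \ra L, \quad \Pi \mapsto \sum_{0 \neq v \in \Pi} (v), \qquad \qquad
S^t: L \ra L', \quad (v) \mapsto \sum_{\Pi \ni v} \Pi .
\]
The first lemma is classical.

\begin{lemma} \label{lemSSt}
We have $S S^t (v) = 2^{n-2} (v) + (2^{n-2} - 1) \sigma$. In particular $SS^t$ acts on $A$ as $2^{n-2}$, and $\bQ \otimes L \cong \bQ \otimes L'$.
\end{lemma}

\begin{proof}
A non-zero vector lies in $2^{n-1} - 1$ hyperplanes, and two distinct ones lie in $2^{n-2} - 1$ common hyperplanes. This gives the formula, which shows that $SS^t$ is invertible over $\bQ$.
\end{proof}

\begin{lemma} \label{lemodd}
Let $F$ be a field of characteristic different from $2$. The only $FG$-submodules of $F \otimes L$ are $0$, $F\sigma$, $F \otimes A$ and $F \otimes L$.
\end{lemma}

\begin{proof}
Let $U$ be a submodule not contained in the space of invariants $F \sigma$. Since $G$ is generated by transvections, some transvection acts non-trivially on $U$. Let $\Pi = \ker \varphi$ be its fixed hyperplane, and let $T$ be the group of maps $x \mapsto x + \varphi(x) a$ with $a \in \Pi$. This is an elementary abelian $2$-group which fixes $\Pi$ pointwise and is simply transitive on $V \setminus \Pi$. So each non-trivial character of $T$ occurs exactly once in $F \otimes L$, and $U$ contains one of the corresponding eigenvectors
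\[
\sum_{x \notin \Pi} (-1)^{\psi(x)} (x) = S(\ker \psi) - S(\ker (\psi + \varphi)), \qquad \psi \in V^* \setminus \{0, \varphi\}.
\]
By double transitivity $U$ contains $S(F \otimes A')$. Since $S^t(A) \subset A'$, Lemma \ref{lemSSt} shows that $U$ contains $F \otimes A$, which has codimension one.
\end{proof}

For $1 \leq j \leq n-1$ put $E_j = \bigwedge^j V^*$. These are the fundamental representations of $G$. They are non-trivial, absolutely simple and pairwise non-isomorphic, and $E_j$ is dual to $E_{n-j}$.

\begin{lemma} \label{lemtwo}
The composition factors of $A/2A$ are $E_1, \ldots, E_{n-1}$, each with multiplicity one.
\end{lemma}

\begin{proof}
The module $L/2L$ is the space of functions $V \ra \bF_2$ vanishing at $0$. Filtering it by polynomial degree gives the quotients $\bigwedge^j V^*$ for $1 \leq j \leq n$. The last one is trivial and accounts for the quotient $L/A \cong \bZ$.
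\end{proof}

We need two homological facts about $G$. It is perfect with trivial Schur multiplier \cite{st}. Moreover $H^1(G, \bigwedge^j V) = 0$ for $1 \leq j \leq n-1$, by Bell \cite{be}, as the exceptions over $\bF_2$ have $n \leq 4$. Hence
\begin{equation} \label{eqvan}
H_1(G; \bZ) = H_2(G; \bZ) = 0, \qquad H_1(G; E_j) = 0 \quad (1 \leq j \leq n-1).
\end{equation}

A single element of $G$ fixes as many non-zero vectors as hyperplanes. This fails for pairs of elements.

\begin{lemma} \label{lemfix}
There are two elements of $G$ with exactly one common fixed non-zero vector and no common fixed hyperplane. There are also two elements with exactly one common fixed hyperplane and no common fixed non-zero vector.
\end{lemma}

\begin{proof}
Write $V = \bF_2 v \oplus \Pi$. Let $g$ fix $v$ and act on $\Pi$ without the eigenvalue $1$. Then $v$ is the only non-zero vector and $\Pi$ the only hyperplane fixed by $g$. A non-trivial transvection $x \mapsto x + \varphi(x) v$ with $\varphi(v) = 0$ fixes $v$ and moves $\Pi$. For the second assertion take inverse transposes.
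\end{proof}

\section{\bf The augmentation ideal} \label{secaug}

\subsection{}

Let $R$ be the image of $\bZ G$ in $\End(L)$. By Lemma \ref{lemSSt} it also acts on $L'$, and by Lemma \ref{lemodd}
\[
\bQ \otimes R = \bQ \times \End(\bQ \otimes A).
\]
The map $g \mapsto g^{-1}$ induces an anti-involution $a \mapsto a^*$ of $R$, which we use to pass between left and right modules. Let $I$ be the kernel of the augmentation $R \ra \bZ$.

For a finitely generated projective left module $P$ over a ring with anti-involution, let $P^\vee$ be the module of linear forms on $P$, with the left action $(af)(x) = f(x) a^*$. We call a module a {\it double} if it is isomorphic to $P \oplus P^\vee$ for such a $P$.

Fix a prime $p$. Since $L$ is a faithful $R$-module, the simple $R_p$-modules are the composition factors of $L/pL$. They are absolutely simple by Lemmas \ref{lemodd} and \ref{lemtwo}. Let $P(E)$ denote the projective cover over $R_p$ of a simple module $E$, so that $R_p \cong \bigoplus_E P(E)^{\dim E}$.

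\begin{lemma} \label{lemlocal}
As a left module over itself,
\[
R_p \cong \left\{ \begin{array}{ll}
\bZ_p \oplus A_p^{\nu - 1} & \mbox{if $p$ is odd and $p \nmid \nu$,}\\[2pt]
L_p \oplus A_p^{\nu - 2} & \mbox{if $p \mid \nu$,}\\[2pt]
\bZ_2 \oplus \bigoplus_{j=1}^{n-1} P(E_j)^{\binom nj} & \mbox{if $p = 2$.}
\end{array} \right.
\]
Each $P(E_j)$ is isomorphic to a lattice in $\bQ_2 \otimes A$. Moreover $I_p \cong A_p^{\nu-1}$ for odd $p$, and $I_2 \cong \bigoplus_j P(E_j)^{\binom nj}$.
\end{lemma}

\begin{proof}
Write $P(E) = R_p e$ with $e$ a primitive idempotent. For $U = \bZ_p$ or $A_p$, the rank of $eU$ is the multiplicity of $\bQ \otimes U$ in $\bQ \otimes P(E)$. It is also the multiplicity of $E$ as a composition factor of $U/pU$. This determines $\bQ \otimes P(E)$ in each case.

If $p = 2$, Lemma \ref{lemtwo} gives $P(\bF_2) = \bZ_2$ and $\bQ \otimes P(E_j) \cong \bQ_2 \otimes A$.

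If $p$ is odd and $p \nmid \nu$, then $A/pA$ is simple by Lemma \ref{lemodd}. So $P(\bF_p) = \bZ_p$, and the surjection $P(A/pA) \ra A_p$ is an isomorphism because the ranks agree.

If $p \mid \nu$, then $\sigma \in A/pA$. By Lemma \ref{lemodd} the module $L/pL$ is uniserial with factors $\bF_p, E, \bF_p$, where $\dim E = \nu - 2$. Thus $L_p$ has simple head $\bF_p$ and $A_p$ has simple head $E$. The surjections $P(\bF_p) \ra L_p$ and $P(E) \ra A_p$ are again isomorphisms by rank.

Finally, the augmentation $R_p \ra \bZ_p$ vanishes on every summand which is a lattice in $\bQ_p \otimes A$. Its kernel on the remaining summand $\bZ_p$, respectively $L_p$, is $0$, respectively $A_p$.
\end{proof}

\begin{lemma} \label{lemglobal}
Let $U, U_1, \ldots, U_m$ be $R$-modules which are free of finite rank over $\bZ$, with $\End_R(U_a) = \bZ$ for all $a$. If $U_p \cong \bigoplus_a (U_a)_p$ for every prime $p$, then $U \cong \bigoplus_a U_a$.
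\end{lemma}

\begin{proof}
Composition is a bilinear pairing of free abelian groups
\[
\Hom_R(U, U_1) \times \Hom_R(U_1, U) \lra \bZ .
\]
By hypothesis it is non-zero modulo every prime. Its first elementary divisor is therefore $1$, so it takes the value $1$, and $U \cong U_1 \oplus U'$. By the Krull--Schmidt theorem over $R_p$ the hypothesis holds for $U', U_2, \ldots, U_m$. The lemma follows by induction.
\end{proof}

\begin{proposition} \label{propI}
The ideal $I$ is a double, and in particular projective. The $R_p$-module $\bZ_p$ is projective whenever $p \nmid \nu$. Moreover $H_1(G;R) = 0$.
\end{proposition}

\begin{proof}
Let $P_j \subset \bQ \otimes A$ be a lattice whose completion is $A_p$ at every odd $p$ and is isomorphic to $P(E_j)$ at $2$. It is projective over $R$ since all its completions are projective, and $\End_R(P_j) = \bZ$. As $\sum_{j=1}^{n-1} \binom nj = \nu - 1$, Lemmas \ref{lemlocal} and \ref{lemglobal} give
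\[
I \cong \bigoplus_{j=1}^{n-1} P_j^{\binom nj}.
\]
We have $(R_p e)^\vee \cong R_p e^*$, so $P(E)^\vee$ is the projective cover of the contragredient of $E$. For odd $p$ there is only one non-trivial simple module, whence $A_p^\vee \cong A_p$. For $p = 2$ we get $P(E_j)^\vee \cong P(E_{n-j})$. Lemma \ref{lemglobal} now yields $P_j^\vee \cong P_{n-j}$. Since $n$ is odd, $I$ is the direct sum of $\bigoplus_{j < n/2} P_j^{\binom nj}$ and its dual.

The second assertion is contained in Lemma \ref{lemlocal}.

For the third it suffices to treat the summands listed in that lemma. We have $H_1(G;\bZ) = 0$, and $H_1(G;L) = 0$ by Shapiro's lemma, because the stabilizer of a vector is perfect. The exact sequence
\[
H_2(G;\bZ) \lra H_1(G;A) \lra H_1(G;L)
\]
and \eqref{eqvan} give $H_1(G;A) = 0$. Lastly let $P = P(E_j)$. The composition factors of $P/2P$ are $E_1, \ldots, E_{n-1}$, so $H_1(G;P/2P) = 0$ by \eqref{eqvan}. Hence multiplication by $2$ is surjective on the finitely generated $\bZ_2$-module $H_1(G;P)$, which must then vanish.
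\end{proof}

\subsection{} \label{subprod}

Choose distinct primes $n_1, \ldots, n_s \geq 7$, and let $G^{(t)}, R^{(t)}, I^{(t)}, \nu_t$ be the above objects for $n = n_t$. The numbers $\nu_t = 2^{n_t} - 1$ are pairwise coprime. For the rest of the paper we put
\[
\Gamma = G^{(1)} \times \cdots \times G^{(s)}, \qquad \Lambda = R^{(1)} \otimes \cdots \otimes R^{(s)} .
\]
In each factor fix the stabilizer of one non-zero vector and the stabilizer of one hyperplane. Taking products we obtain subgroups
\[
H_i \subset \Gamma, \qquad 1 \leq i \leq 2^s .
\]
They are perfect and have the same odd index. By Lemma \ref{lemSSt} the modules $\bQ[\Gamma/H_i]$ are all isomorphic, and $\bZ\Gamma$ acts on each of them through $\Lambda$.

Consider a presentation of $\Gamma$ with $d$ generators and $q$ relators. The cellular chain complex of the universal cover of the presentation complex, tensored with $\Lambda$ over $\bZ\Gamma$, is a complex of left modules
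\begin{equation} \label{eqcomplex}
\Lambda^q \stackrel{\partial_2}{\lra} \Lambda^d \stackrel{\partial_1}{\lra} \Lambda .
\end{equation}

\begin{proposition} \label{proppres}
The group $\Gamma$ has a finite presentation for which the image $Z$ of $\partial_2$ is a direct summand of $\Lambda^d$ and is a double.
\end{proposition}

\begin{proof}
Start with any finite presentation with $d$ even. We have $H_0(G^{(t)}; R^{(t)}) = \bZ$, so Proposition \ref{propI} and the K\"unneth formula give $H_1(\Gamma;\Lambda) = 0$. Thus $Z = \ker \partial_1$ and the sequence
\begin{equation} \label{eqres}
0 \lra Z \lra \Lambda^d \lra \Lambda \lra \bZ \lra 0
\end{equation}
is exact. A prime $p$ divides at most one $\nu_t$. By Proposition \ref{propI} the $\Lambda_p$-module $\bZ_p$ is therefore a tensor product of projective modules and one module of projective dimension at most one. So the image of $\partial_1$ is projective at every prime, hence projective. It follows that $Z$ is a direct summand of $\Lambda^d$ and that \eqref{eqres} is a projective resolution of $\bZ$.

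The tensor product of the complexes $I^{(t)} \ra R^{(t)}$ is a second projective resolution $X_\bullet$ of $\bZ$, with $X_0 = \Lambda$. For $j \geq 1$ the module $X_j$ is a direct sum of tensor products in which all factors are self-dual and at least one is a double. So $X_j$ is a double. Comparing the two resolutions in $K_0(\Lambda)$ we find
\[
[Z] = d\,[\Lambda] + \sum_{j \geq 1} (-1)^j [X_j] = x + x^\vee
\]
for some $x \in K_0(\Lambda)$. Writing $x$ as the class of a projective module minus that of a free module, we see that $Z \oplus \Lambda^{2m}$ is a double for large $m$. Now add $2m$ new generators to the presentation, and add each of them as a relator. This replaces $Z \subset \Lambda^d$ by $Z \oplus \Lambda^{2m} \subset \Lambda^{d + 2m}$.
\end{proof}

\section{\bf Construction of the homology spheres}

Let $H$ be one of the groups $H_i$ and let $L_H = \bZ[H \backslash \Gamma]$. This is a right $\Lambda$-module, and its standard unimodular form satisfies $\langle u a, v \rangle = \langle u, v a^* \rangle$. A pairing $b: P \times P' \ra \Lambda$ of left modules is {\it sesquilinear} if it is biadditive and $b(ax, a'y) = a\, b(x,y)\, a'^*$. It then induces a pairing
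\begin{equation} \label{eqind}
(L_H \otimes_\Lambda P) \times (L_H \otimes_\Lambda P') \ra \bZ, \qquad (u \otimes x, v \otimes y) \mapsto \langle u\, b(x,y), v \rangle .
\end{equation}
If $P$ is finitely generated and projective, evaluation $P \times P^\vee \ra \Lambda$ induces a perfect pairing. Indeed, this holds for $P = \Lambda$ and passes to direct sums and summands.

We now realize a suitable form by linking numbers, in the manner familiar from Wall's realization theorem \cite{wa} and from homology surgery \cite{cs}.

\begin{theorem} \label{thmspheres}
There are a closed connected $3$-manifold $M$ and a surjection $\rho: \pi_1(M) \ra \Gamma$ such that all the covers $M_{H_i}$ are homology spheres.
\end{theorem}

\begin{proof}
Take the presentation of Proposition \ref{proppres} and put $K = \ker \partial_2$. Since $Z$ is projective, $\Lambda^q \cong K \oplus Z$. Since $Z$ is a double, we obtain a decomposition
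\[
(\Lambda^q)^\vee = K^\vee \oplus Q \oplus Q^\vee
\]
in which $Q \oplus Q^\vee$ is the annihilator of $K$. Define sesquilinear forms on this module by
\[
c\bigl( (z,x,f), (z',x',f') \bigr) = f'(x), \qquad b(y,y') = c(y,y') + c(y',y)^* .
\]
Write the matrix of $c$ in the basis dual to the standard basis of $\Lambda^q$, and lift its entries to elements $c_{jl} \in \bZ \Gamma$.

Let $B$ be the $4$-ball with $d$ one-handles attached. Then $\pi_1(\partial B) = \pi_1(B)$ is the free group on our generators. Choose a framed oriented link $\ell_1, \ldots, \ell_q$ in $\partial B$ representing the relators. Let $m_j$ be a small positive meridian of $\ell_j$ with framing zero. In the $\Gamma$-cover of $\partial B$ let $\widetilde \ell_j$ be the lift corresponding to the $j$-th basis element in \eqref{eqcomplex}, and let $\widetilde m_j$ be its meridian. The components of the preimage of $\ell_j$, or of $m_j$, in $\partial B_H$ are indexed by $H \backslash \Gamma$. We may thus identify the free abelian groups on the lifts of the $\ell_j$ and on the lifts of the $m_j$ with
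\[
L_H \otimes_\Lambda \Lambda^q \qquad \mbox{and} \qquad L_H \otimes_\Lambda (\Lambda^q)^\vee
\]
respectively. Linking numbers are defined between null-homologous cycles in $\partial B_H$, self-linking being given by the framings. At this stage they vanish among the lifts of the $m_j$. Between a null-homologous combination of lifts of the $\ell_j$ and a lift of $m_l$ they are given by the evaluation pairing.

Next we modify the $m_j$. Given $j$, $l$, an element $\gamma \in \Gamma$ and a sign $\epsilon$, push a finger of $m_j$ along an arc in the complement of the link and then through $m_l$, carrying the framing along. The fundamental group of the link complement maps onto $\Gamma$. So we can arrange that in the $\Gamma$-cover $\widetilde m_j$ crosses $\gamma \widetilde m_l$ with sign $\epsilon$. In $\partial B_H$ there is then one crossing change for each coset $Hg$, between the lift of $m_j$ indexed by $Hg$ and the lift of $m_l$ indexed by $Hg\gamma$. Hence the linking form changes by the form \eqref{eqind} of the matrix obtained by adding $\epsilon \gamma$ in position $(j,l)$ and $\epsilon \gamma^{-1}$ in position $(l,j)$. The case $j = l$ is included, since a self-crossing changes a self-linking number by $2\epsilon$.

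Write every $c_{jl}$ as a sum of terms $\epsilon\gamma$ and perform one such move for each term. Afterwards the linking form on the lifts of the $m_j$ is the one induced by $b$, simultaneously for all $H = H_i$. The moves are homotopies in the complement of the $\ell_j$. So the $m_j$ remain null-homotopic in $\partial B$, and their linking numbers with null-homologous combinations of lifts of the $\ell_j$ are unchanged.

Let $W$ be obtained from $B$ by attaching $2$-handles along all the $\ell_j$ and $m_j$, and put $M = \partial W$. Then $\pi_1(W) = \Gamma$. As $W$ has no handles of index greater than $2$, the manifold $M$ is connected and $\rho: \pi_1(M) \ra \pi_1(W)$ is onto. We have $M_H = \partial W_H$, and $H_1(W_H) = 0$ because $H$ is perfect. Therefore $H_1(M_H)$ is the cokernel of the intersection form of $W_H$.

The group $H_2(W_H)$ consists of the combinations of attaching circles which are null-homologous in $B_H$, or equivalently in $\partial B_H$. Its intersection form is given by their linking numbers. The map $\partial_2$ is split injective on a complement of $K$, so its kernel after tensoring with $L_H$ is $L_H \otimes_\Lambda K$. Hence
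\[
H_2(W_H) = L_H \otimes_\Lambda \left( K \oplus K^\vee \oplus Q \oplus Q^\vee \right).
\]
Choose dual bases in the first two summands and in the last two. The intersection form has the block matrix
\[
\begin{pmatrix} * & 1 & 0 & 0 \\ 1 & 0 & 0 & 0 \\ 0 & 0 & 0 & 1 \\ 0 & 0 & 1 & 0 \end{pmatrix},
\]
which is unimodular whatever the block $*$ is. So $H_1(M_H) = 0$.
\end{proof}

\section{\bf Hyperbolicity of the base}

The manifold of Theorem \ref{thmspheres} need not be hyperbolic. We remedy this by regluing a Heegaard splitting, using the argument of Kobayashi and Hempel \cite{he}. Lubotzky, Maher and Wu \cite{lmw} used splittings of large distance in a similar way to obtain hyperbolic homology spheres with prescribed Casson invariant.

\begin{proposition} \label{prophyp}
Let $M$ be a closed connected $3$-manifold with a surjection $\rho: \pi_1(M) \ra \Gamma$, and let $k \geq 1$. There is a closed hyperbolic $3$-manifold $M'$ with a surjection $\pi_1(M') \ra \Gamma$ such that $M'_{H_i}$ is $Y_k$-equivalent to $M_{H_i}$ for every $i$.
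\end{proposition}

\begin{proof}
Choose a Heegaard splitting $M = U \cup_\Sigma U'$ of genus at least $3$. After stabilizing we may assume that $\Sigma$ contains a subsurface $F$ of genus $2$, with connected boundary, which lies in a ball of $M$. Choose a base point in $\Sigma \setminus F$. The preimage $\Sigma_i$ of $\Sigma$ is a Heegaard surface of $M_{H_i}$.

Let $\cM$ be the group of based mapping classes which fix the surjection $\pi_1(\Sigma) \ra \Gamma$. Its image $\overline{\cM}$ in $\Mod(\Sigma)$ has finite index. Each $f \in \cM$ has a unique lift $f_i$ to $\Sigma_i$ fixing the fiber of the base point pointwise, and $f \mapsto f_i$ is a homomorphism. By van Kampen's theorem the fundamental group of $U \cup_f U'$ maps onto $\Gamma$. The cover belonging to $H_i$ is obtained from $M_{H_i}$ by regluing along $\Sigma_i$ by $f_i$.

Let $\cT$ be the normal subgroup of $\cM$ consisting of those $f$ for which every $f_i$ acts trivially on $H_1(\Sigma_i)$. Let $\cN \subset \Mod(\Sigma)$ be the image of the $k$-th term of its lower central series. By (Y4) it suffices to find $f \in \cN$ for which $U \cup_f U'$ is hyperbolic.

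The covers are trivial over $F$. So the Dehn twist about a separating curve of $F$ lifts to a product of twists about separating curves, and it lies in $\cT$. The twists about two such curves which intersect essentially generate a free subgroup of rank two of $\Mod(\Sigma)$. Hence $\cN$ is infinite. By Ivanov \cite{iv}, an infinite subgroup of $\Mod(\Sigma)$ either contains a pseudo-Anosov element or has a non-empty canonical reduction system. Such a system for $\cN$ would be preserved by $\overline{\cM}$, which is impossible for a subgroup of finite index. So $\cN$ contains a pseudo-Anosov element $f$. Let $f^+$ and $f^-$ be its attracting and repelling points in the sphere of projective measured laminations.

Let $\cD$ and $\cD'$ be the closures in this sphere of the sets of essential curves bounding discs in $U$ and $U'$. They are nowhere dense by Masur \cite{ma}. Attracting points of pseudo-Anosov elements are dense, so there is a pseudo-Anosov $g \in \overline{\cM}$ with $g^+ \notin \cD \cup \cD' \cup \{ f^+, f^- \}$. Two pseudo-Anosov elements with one common fixed point have both in common, so $g^- \neq f^\pm$ as well. After conjugating $f$ by a high power of $g$ we may thus assume that $f^+$ and $f^-$ lie outside $\cD \cup \cD'$.

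We claim that the splitting $U \cup_{f^m} U'$ has distance at least $3$ for large $m$. If not, then for infinitely many $m$ there are essential curves $\alpha_m \in \cD$, $\beta_m \in \cD'$ and $\delta_m$ such that $\delta_m$ is disjoint from $\alpha_m$ and from $f^m(\beta_m)$. Since $\cD'$ is compact and misses $f^-$, the curves $f^m(\beta_m)$ converge to $f^+$. The intersection number is continuous, and $f^+$ is the only projective lamination having intersection number zero with $f^+$. Hence $\delta_m \ra f^+$, and then $\alpha_m \ra f^+$. This contradicts $f^+ \notin \cD$.

A closed $3$-manifold with a splitting of distance at least $3$ is irreducible, atoroidal and not Seifert fibered \cite{he}. It is hyperbolic by Perelman's geometrization theorem (see \cite{bb}).
\end{proof}

\section{\bf The finite type invariants of the covers}

It remains to change one of the covers without disturbing the others. We do this by lifting claspers, a device used by Garoufalidis and Kricker \cite{gk} for cyclic branched covers.

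\begin{lemma} \label{lemDelta}
For every $i$ there is a subgroup $\Delta_i \subset \Gamma$, generated by two elements, which has exactly one fixed point on $\Gamma/H_i$ and none on $\Gamma/H_j$ for $j \neq i$.
\end{lemma}

\begin{proof}
In $G^{(t)}$ take the first or the second pair $g_t, h_t$ of Lemma \ref{lemfix}, according as the $t$-th factor of $H_i$ stabilizes a vector or a hyperplane. Let $\Delta_i$ be generated by $(g_1, \ldots, g_s)$ and $(h_1, \ldots, h_s)$. Its fixed set on $\Gamma/H_j$ is the product of the fixed sets in the factors.
\end{proof}

\begin{proposition} \label{propstep}
Let $(M,\rho)$ be such that all $M_{H_j}$ are homology spheres. Let $k \geq 2$ and let elements $x_j \in \cG_k$ be given for $1 \leq j \leq 2^s$. Then there is a pair $(M', \rho')$ such that all $M'_{H_j}$ are homology spheres and
\[
[M'_{H_j}] = [M_{H_j}] + x_j
\]
in the group of $Y_{k+1}$-equivalence classes.
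\end{proposition}

\begin{proof}
The construction can be repeated. By (Y3) we may therefore assume that $x_i = \pm [D]$ for one index $i$ and a connected trivalent graph $D$ with $k$ vertices, and that $x_j = 0$ for $j \neq i$.

The group $\pi_1(D)$ is free of rank $\frac k2 + 1 \geq 2$, so it maps onto $\Delta_i$. Since $\rho$ is surjective, we can embed $D$ in $M$ in such a way that the image of $\pi_1(D)$ in $\Gamma$ is $\Delta_i$. Thicken $D$ to a clasper $C$ and put $M' = M^C$. The components of the surgery link are null-homotopic, so $\rho$ induces a surjection $\rho': \pi_1(M') \ra \Gamma$. By \ref{subclasper}, $M'_{H_j}$ is obtained from $M_{H_j}$ by surgery on the preimage of $C$. In particular it is a homology sphere.

The components of this preimage correspond to the orbits of $\Delta_i$ on $\Gamma/H_j$, and an orbit of length $m$ gives a connected clasper of degree $mk$. For $m \geq 2$ surgery on it does not change the $Y_{k+1}$-equivalence class. By Lemma \ref{lemDelta} there is no component with $m = 1$ if $j \neq i$, and there is exactly one if $j = i$. That component thickens a copy of $D$, so by (Y2) it changes the class by $\pm [D]$. Both signs occur, since we may add a half twist to an edge of $C$.
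\end{proof}

\begin{proof}[Proof of Theorem \ref{thm02}]
The implication (2) $\Rightarrow$ (1) follows from \ref{subrokhlin} and (Y1).

Assume (1). Repeating some of the $N_i$, we may suppose that $r = 2^s$ with $s \geq 1$. Let $(M,\rho)$ be as in Theorem \ref{thmspheres}. For any metric on $M$ the covers $M_{H_i}$ are isospectral by \ref{subsunada}, so they have a common Rokhlin invariant by \ref{subrokhlin}. If it differs from that of the $N_i$, replace $M$ by its connected sum with the Poincar\'e sphere, extending $\rho$ trivially. This adds an odd number of Poincar\'e spheres to each cover. By (Y1) we may thus assume that $M_{H_i}$ is $Y_2$-equivalent to $N_i$ for all $i$.

Suppose that $M_{H_i}$ is $Y_l$-equivalent to $N_i$ for all $i$ and some $l \geq 2$. Then the differences $[N_i] - [M_{H_i}]$ of $Y_{l+1}$-equivalence classes lie in $\cG_l$. Proposition \ref{propstep} provides a new pair for which the same statement holds with $l+1$ in place of $l$. After finitely many steps we reach $l = k$.

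By Proposition \ref{prophyp} we may finally take $M$ to be hyperbolic. The covers $M_i = M_{H_i}$ are then hyperbolic homology spheres, and they are isospectral by \ref{subsunada}.
\end{proof}

\begin{corollary} \label{corfti}
A finite type invariant of homology spheres, with values in any abelian group, takes equal values on all isospectral pairs of hyperbolic homology spheres if and only if it is a function of the Rokhlin invariant.
\end{corollary}

\begin{proof}
One direction is \ref{subrokhlin}. For the other apply Theorem \ref{thm02} to two homology spheres with the same Rokhlin invariant, taking $k$ larger than the degree of the invariant.
\end{proof}

\begin{corollary} \label{corcasson}
Integers $a_1, \ldots, a_r$ are the Casson invariants of isospectral hyperbolic homology spheres if and only if they all have the same parity.
\end{corollary}

\begin{proof}
The condition is necessary by \ref{subrokhlin}. Conversely, let $N_i$ be a connected sum of suitably oriented Poincar\'e spheres with $\lambda(N_i) = a_i$. Apply Theorem \ref{thm02} with $k = 3$, and then (Y1).
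\end{proof}

\begin{proof}[Proof of Theorem \ref{thm01}]
Take $a_i = 2i$ in Corollary \ref{corcasson}. The absolute value of $\lambda$ is an invariant of the unoriented homeomorphism type, so the resulting manifolds are pairwise non-homeomorphic.
\end{proof}

By Taubes \cite{ta} the Euler characteristic of instanton Floer homology is, up to sign, twice the Casson invariant. So the spectra of a hyperbolic homology sphere do not determine its instanton Floer homology either.

\end{document}
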